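\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tcd}{TCD}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A linear maximum principle for timelike splitting]{A linear maximum principle for the Bakry-\'Emery timelike splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the timelike splitting theorem of Woolgar and Wylie for all synthetic dimensions $N\in[-\infty,1]$, including the global warped product splitting at $N=1$. Adding one mixed second derivative to the drift d'Alembertian produces a linear elliptic operator which agrees with the d'Alembertian on the support functions of both Busemann functions. The Hopf-Calabi argument then applies directly. The proof uses only textbook Lorentzian geometry. It needs no causality condition, no Lipschitz or semiconcavity estimates, and no theory of weak solutions of elliptic equations.
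\end{abstract}

\maketitle

\section{Introduction}

\noindent A complete Riemannian manifold with nonnegative Ricci curvature splits as a product once it contains a line \cite{CG}. Eschenburg and Heintze \cite{EH} showed that this requires little more than the Riccati equation and Calabi's form of the maximum principle \cite{Calabi}. The Lorentzian counterpart, due to Eschenburg \cite{Eschenburg}, Galloway \cite{Galloway} and Newman \cite{Newman}, has always taken much longer to prove. The d'Alembertian is not elliptic, and geodesic completeness does not provide maximizing curves between given points. Our aim is to show that the argument of \cite{EH} nevertheless works in a spacetime, even in the presence of a weight.

Let $(M,g)$ be a spacetime of dimension $n\ge2$ with a smooth function $f$. The $N$-Bakry-\'Emery-Ricci tensor is
\begin{equation}\label{eq1.1}
\ric^N_f:=\ric+\hess f-\frac{df\otimes df}{N-n}\ ,
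\end{equation}
the last term being omitted when the synthetic dimension $N$ is infinite. The hypotheses of the splitting theorem are expressed in the following terms.

\begin{definition}\label{def1.1}
The condition $\tcd(0,N)$ means that $\ric^N_f(X,X)\ge0$ for every timelike vector $X$.
\end{definition}

\begin{definition}\label{def1.2}
A unit speed timelike geodesic $\sigma:\R\to M$ is \emph{$f$-complete} if
\begin{equation}\label{eq1.2}
s(t):=\int_0^t e^{-2f(\sigma(\tau))/(n-1)}\,d\tau
\end{equation}
tends to $\pm\infty$ as $t\to\pm\infty$. A \emph{timelike line} is an inextendible timelike geodesic, each segment of which is a longest causal curve between its endpoints.
\end{definition}

Case \cite{Case} proved a weighted splitting theorem for $N>n$, and for $N=\infty$ when $f$ is bounded above. Woolgar and Wylie then treated $N\le1$. Their timelike splitting theorem \cite[Theorem 1.5]{WW} is the result we prove here; we do not revisit the singularity and null splitting theorems of that paper.

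\begin{theorem}[Woolgar-Wylie]\label{thm1.3}
Suppose that all inextendible timelike geodesics of $(M,g)$ are complete and $f$-complete, that $\tcd(0,N)$ holds for some $N\in[-\infty,1]$, and that $M$ contains a timelike line $\gamma$. Then $M\cong\R\times\Sigma$ for a complete Riemannian manifold $(\Sigma,h)$, with $\gamma$ one of the $t$-lines, and the following hold.
\begin{itemize}
\item[(i)] If $N<1$, then $g=-dt^2+h$ and $f$ does not depend on $t$.
\item[(ii)] If $N=1$, then $f(t,y)=F(t)+G(y)$ and $g=-dt^2+e^{2F(t)/(n-1)}h$.
\end{itemize}
\end{theorem}

The case $f=0$ is Newman's theorem, which we therefore prove rather than use.

The proof in \cite{WW} adapts those of \cite{Case} and \cite[Chapter 14]{BEE}. It rests on the regularity theory of Lorentzian Busemann functions \cite{GH} and on mean curvature comparison for spacelike hypersurfaces. There are two more recent approaches. One \cite{GV,GallowayNote} works with horospheres and the quasilinear maximum principle of \cite{AGH}. The other, due to Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS}, uses the elliptic $p$-d'Alembertian. It starts from the Lipschitz estimates of \cite{GH}, and proceeds through equi-semiconcavity, a weak comparison inequality, the strong maximum principle for weak supersolutions, and a Bochner identity. Weighted versions appear in \cite{BGMOS2,COO}; the timelike complete case is treated in \cite{COO} for $N<0$ and $N\ge n$.

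All of these ingredients can be avoided. The main observation is as follows. At a point near the line, the Busemann functions $b^\pm$ have smooth support functions $\beta^\pm$ with unit timelike gradients $-v^\pm$, and the eikonal equation gives $\hess\beta^\pm(v^\pm,\cdot)=0$. Hence the linear operator
\begin{equation}\label{eq1.3}
P\varphi:=\Delta_f\varphi+2\hess\varphi\,(v^+,v^-)\ ,\qquad \Delta_f\varphi:=\tr_g\hess\varphi-g(\nabla f,\nabla\varphi)\ ,
\end{equation}
agrees with $\Delta_f$ on \emph{both} $\beta^+$ and $\beta^-$. It is elliptic when $v^+$ is close to $v^-$. So $b^+-b^-$ is a supersolution of a linear elliptic equation, with no linearization error to estimate. When $v^+=v^-$, the principal part of $P$ is that of the $p$-d'Alembertian of \cite{BGMOS} at $p=0$. What appears to be new is the use of one direction from each function. For a linear inequality in divergence form between two semiconvex or semiconcave null hypersurfaces, see \cite{Minguzzi}.

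There are two further savings. We construct asymptotes to $\gamma$ inside convex neighborhoods, so maximizers from a point to $\gamma$ are never needed. We also pass from the local to the global splitting by following a single timelike geodesic, instead of gluing tubular neighborhoods.

Section 2 contains the comparison estimate. In Section 3 we construct the asymptotes, apply the maximum principle, and split an open subset of $M$. In Section 4 we show that this subset is all of $M$.

\subsection{Conventions}
Spacetimes are smooth, connected and time-oriented, with signature $(-,+,\dots,+)$. For $f$ of class $C^2$ only, see Remark \ref{rem4.1}. Causal curves are piecewise smooth and, unless stated otherwise, future-directed. We write $L$ for Lorentzian length, and parametrize timelike geodesics by proper time. A \emph{ray} is a timelike geodesic on $[0,\infty)$ all of whose segments are maximizing. The hypotheses of Theorem \ref{thm1.3} are in force throughout, and we put $m:=n-1$. Since
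\begin{equation}\label{eq1.4}
\ric_f^1=\ric_f^N+\Big(\frac1{n-1}-\frac1{n-N}\Big)df\otimes df\ ,
\end{equation}
where the coefficient is positive for $N<1$, the condition $\tcd(0,1)$ holds in every case.

From causality theory we need three facts, valid in any spacetime \cite{BEE,ONeill}.
\begin{itemize}
\item[(A)] If a causal curve of length greater than $\ell>0$ joins $x$ to $y$, then the same is true for all pairs near $(x,y)$.
\item[(B)] A timelike geodesic segment followed by a causal one is not maximizing if there is a corner at the junction. A timelike geodesic is not maximizing beyond a conjugate point.
\item[(C)] Every point has a convex neighborhood. In it, any two points are joined by a unique geodesic segment $[xy]$, which depends smoothly on $(x,y)$. If a causal curve $c$ in this neighborhood joins $x$ to $y$, then $[xy]$ is causal and $L(c)\le L[xy]$.
\end{itemize}

\section{Comparison along rays and lines}

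\noindent In the parameter \eqref{eq1.2}, the weighted Jacobi equation takes the same form as the unweighted one; this device comes from \cite{Wylie,WY} and \cite[Section 4]{WW}. The following lemma is then classical Riccati comparison.

\begin{lemma}\label{lem2.1}
Let $\sigma$ be a ray with $\sigma(0)=x$ and $\sigma'(0)=v$. For each $T>0$ there is a smooth function $\rho_T$ near $x$, with $\rho_T(x)=T$, such that each $y$ near $x$ is joined to $\sigma(T)$ by a timelike geodesic of length $\rho_T(y)$. At $x$ it satisfies
\begin{equation}\label{eq2.1}
\nabla\rho_T=v\ ,\qquad \hess\rho_T(v,\cdot)=0\ ,\qquad \liminf_{T\to\infty}\Delta_f\rho_T\ge0\ .
\end{equation}
If $\sigma$ extends to a line, then also, at $x$,
\begin{equation}\label{eq2.2}
\ric_f^1(v,v)=0\ ,\qquad \lim_{T\to\infty}\hess\rho_T=\frac{df(v)}{m}\,\big(g+v^\flat\otimes v^\flat\big)\ .
\end{equation}
\end{lemma}

\begin{proof}
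By (B), $\sigma$ has no conjugate points. So $\exp_{\sigma(T)}$ has a local inverse taking $x$ to $-T\sigma'(T)$, and we let $\rho_T$ be the Lorentzian norm of this inverse. By the Gauss lemma, $\nabla\rho_T$ is the unit tangent field of the geodesics running to $\sigma(T)$. This gives the first two identities in \eqref{eq2.1}. On $v^\perp$, the Hessian of $\rho_T$ is $A'A^{-1}(0)$, where $A$ is the Jacobi tensor along $\sigma$ with $A(T)=0$ and $A'(T)=-\id$. We regard $A$ as an $m\times m$ matrix in a parallel orthonormal frame. It is invertible for $t<T$, and $A'A^{-1}$ is symmetric.

Put $\psi:=e^{f\circ\sigma/m}$ and $s_T:=s(T)$, and let a dot denote $d/ds=\psi^2\,d/dt$. Then $\hat A:=A/\psi$ satisfies
\[
\ddot{\hat A}+\cR\hat A=0\ ,\qquad \cR:=\psi^4\Big(R(\cdot,\sigma')\sigma'+\frac{\psi''}{\psi}\id\Big)\ ,\qquad \tr\cR=\psi^4\ric_f^1(\sigma',\sigma')\ge0\ .
\]
Hence $S_T:=\dot{\hat A}\hat A^{-1}=\psi^2\big(A'A^{-1}-(\psi'/\psi)\id\big)$ and its trace $\theta_T$ obey
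\begin{equation}\label{eq2.3}
\dot S_T+S_T^2+\cR=0\ ,\qquad \dot\theta_T=-|S_T|^2-\tr\cR\le-\theta_T^2/m\ .
\end{equation}
Since $\theta_T$ does not blow up before $s_T$, we must have $\theta_T(s)\ge-m/(s_T-s)$. Now $\Delta_f\rho_T(x)=\theta_T(0)/\psi(0)^2$, and $s_T\to\infty$ by $f$-completeness. This proves \eqref{eq2.1}.

On a line, $\theta_T$ is finite on all of $(-\infty,s_T)$. Then $\theta_T\le0$, as otherwise \eqref{eq2.3} would force blow-up in the past. Thus $\theta_T\to0$ locally uniformly. Integrating the equation for $\theta_T$ over any compact interval shows that $\tr\cR=0$, and that $S_T\to0$ in $L^2$ on that interval. Passing to the limit in the equation for $S_T$, in the sense of distributions, gives $\cR=0$. So $\hat A$ is a multiple of $(s_T-s)\id$. Therefore $S_T(0)=-\id/s_T\to0$, which proves \eqref{eq2.2}.
\end{proof}

\section{The local splitting}

\subsection{Busemann functions and asymptotes}
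The Busemann functions $b^\pm:M\to[-\infty,\infty]$ of $\gamma$ are
\begin{equation}\label{eq3.1}
\begin{split}
b^+(x)&:=\inf\{r-L(c): r\in\R,\ c\text{ causal from }x\text{ to }\gamma(r)\}\ ,\\
b^-(x)&:=\sup\{r+L(c): r\in\R,\ c\text{ causal from }\gamma(r)\text{ to }x\}\ .
\end{split}
\end{equation}
Reversing the time orientation exchanges $b^+$ and $-b^-$, so every statement below has a time dual.

Prolonging $c$ along $\gamma$ does not change $r\mp L(c)$. We may therefore take $L(c)>0$, with $r$ as large as we wish for $b^+$ and as negative as we wish for $b^-$. Because $\gamma$ is maximizing, it follows that $b^-\le b^+$ and $b^\pm(\gamma(t))=t$. By (A), $b^+$ is upper semicontinuous and $b^-$ is lower semicontinuous.

Let $u(x):=\liminf_{y\to x}b^+(y)$, with $y=x$ allowed, be the lower semicontinuous envelope of $b^+$. Then $b^-\le u\le b^+$. If $c$ is a causal curve from $x$ to $y$, then \eqref{eq3.1} gives $b^\pm(x)+L(c)\le b^\pm(y)$. Using (A) to move $y$, we can improve this to
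\begin{equation}\label{eq3.2}
b^+(x)+L(c)\le u(y)\qquad\text{whenever }L(c)>0\ .
\end{equation}

\begin{definition}\label{def3.1}
An \emph{axis} is a timelike geodesic $\sigma:\R\to M$ with $b^+(\sigma(t))=b^-(\sigma(t))=t$ for all $t$. We write $Z$ for the union of all axes.
\end{definition}

Thus $\gamma$ is an axis, and by \eqref{eq3.2} every axis is a line. The next lemma contains all that we need of the regularity theory of \cite{Eschenburg,Newman,GH}. Its proof imitates the standard construction of the generators of an achronal boundary \cite{Penrose}, here the boundary of the epigraph of $b^+$ in $(M\times\R,\,g+dz^2)$. See \cite{GV,MOT} for related uses of achronal boundaries and of this product.

\begin{lemma}\label{lem3.2}
Let an axis pass through $p$ with tangent $v$. Then $b^+$ is finite and continuous near $p$. Each $x$ near $p$ is the initial point of a ray $\sigma_x$ with
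\[
b^+(\sigma_x(t))=b^+(x)+t\qquad(t\ge0)\ .
\]
These rays can be chosen so that $v^+(x):=\sigma_x'(0)$ is continuous at $p$, with $v^+(p)=v$.
\end{lemma}

\begin{proof}
Call a nonconstant causal geodesic segment $c$ from $x$ to $y$ \emph{tight} if $u(x)$ is finite and $u(y)\le u(x)+L(c)$. Segments of axes are tight.

\emph{Step 1. Let $u(x)$ be finite, and let $U\ni x$ be open with compact closure in a convex neighborhood. Then $[xy]$ is tight for some $y\in\partial U$.}

Choose $x_j\to x$ and causal curves $c_j$ from $x_j$ to $\gamma(r_j)$, with $r_j\to\infty$ and $r_j-L(c_j)\to u(x)$. Then $L(c_j)\to\infty$, while by (C) causal curves in $\overline U$ have bounded length. So for large $j$ the curve $c_j$ has a first point $y_j\in\partial U$, and we may assume that $y_j\to y$. The part of $c_j$ before $y_j$ has length at most $L[x_jy_j]$. Using the rest of $c_j$ in \eqref{eq3.1}, we get
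\[
b^+(y_j)\le r_j-L(c_j)+L[x_jy_j]\ .
\]
Now let $j\to\infty$.

\emph{Step 2. A timelike tight segment $\sigma|_{[0,T]}$ extends to a ray along which $b^+=u=u(\sigma(0))+t$. Any tight segment issuing from $\sigma(T)$ runs along this ray.}

For $0\le t<T$, inequality \eqref{eq3.2} and tightness give
\begin{equation}\label{eq3.3}
u(\sigma(0))+t\le u(\sigma(t))\le b^+(\sigma(t))\le u(\sigma(T))-(T-t)\le u(\sigma(0))+t\ ,
\end{equation}
so equality holds throughout. Let $c$ be a tight segment from $\sigma(T)$ to $y$. Then $u(y)\le b^+(\sigma(0))+T+L(c)$. By \eqref{eq3.2}, the concatenation of $\sigma|_{[0,T]}$ and $c$ is maximizing, so by (B) it has no corner.

By completeness, $\sigma$ extends to $[0,\infty)$. The set of $T'>0$ for which $\sigma|_{[0,T']}$ is tight is an interval by \eqref{eq3.3}. It is closed in $(0,\infty)$ because $u$ is lower semicontinuous. It has no largest element, by Step 1 and the absence of corners. So it is all of $(0,\infty)$. Hence \eqref{eq3.3} gives the asserted values for all $t$, and \eqref{eq3.2} shows that $\sigma$ is a ray.

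\emph{Step 3.} Since $b^-\le u\le b^+$ with equality at $p$, the semicontinuity of $b^\pm$ shows that $u$ is continuous at $p$ and finite near $p$. Fix $U\ni p$ as in Step 1. For each $x$ near $p$, choose $y_x\in\partial U$ with $[xy_x]$ tight.

If $x_j\to p$ and $y_{x_j}\to y$, then $[py]$ is tight, by the lower semicontinuity of $u$ and its continuity at $p$. By Step 2, applied to a segment of the axis ending at $p$, the initial direction of $[py]$ is $v$. As $\partial U$ is compact, it follows that $[xy_x]$ is timelike for $x$ near $p$, and that its unit initial tangent tends to $v$ as $x\to p$. Step 2 extends $[xy_x]$ to the required ray, and also gives $b^+(x)=u(x)$. So near $p$ the function $b^+$ is both upper and lower semicontinuous.
\end{proof}

Dually, $b^-$ is continuous near $p$, and each nearby $x$ has a past-directed ray along which $b^-$ decreases at unit rate. We write $v^-(x)$ for its \emph{future}-directed unit tangent at $x$, so that $v^-(x)\to v$ as $x\to p$.

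Fix $x$ near $p$. Apply Lemma \ref{lem2.1} to $\sigma_x$ and put $\beta^+_T:=b^+(x)+T-\rho_T$. Define $\beta^-_T$ dually. By \eqref{eq3.2} and its dual,
\begin{equation}\label{eq3.4}
\beta^-_T\le b^-\le b^+\le\beta^+_T\quad\text{near }x\ ,\qquad \beta^\pm_T(x)=b^\pm(x)\ .
\end{equation}
By \eqref{eq2.1}, at $x$ we have
\begin{equation}\label{eq3.5}
\nabla\beta^\pm_T=-v^\pm\ ,\qquad \hess\beta^\pm_T(v^\pm,\cdot)=0\ ,\qquad\limsup_{T\to\infty}\Delta_f(\beta_T^+-\beta_T^-)\le0\ .
\end{equation}

\subsection{Maximum principle}
With the operator \eqref{eq1.3} in hand, the proof of the next result is the barrier argument of Hopf and Calabi \cite{Calabi,EH}.

\begin{proposition}\label{prop3.3}
Each $p\in Z$ has a neighborhood on which $b^+=b^-$.
\end{proposition}

\begin{proof}
The principal symbol of $P$ is $g^{-1}+v^+\otimes v^-+v^-\otimes v^+$. As $x\to p$ it tends to $g^{-1}+2v\otimes v$, which is positive definite. So on a small coordinate ball $\{|x|<3r\}$ centered at $p$ we have $P=P^{ij}\partial_i\partial_j+P^i\partial_i$, with bounded coefficients and $(P^{ij})$ uniformly positive definite. We will not need the coefficients to be continuous.

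The function $E:=b^+-b^-\ge0$ is continuous on this ball and vanishes at $p$. Suppose that $E(q)>0$ for some $|q|<r$. Choose $\delta\in(0,|q|)$ such that $E>0$ on $\{|x-q|\le\delta\}$, and set
\[
D:=\{\delta\le|x-q|\le2r\}\ ,\qquad \varphi(x):=e^{-\alpha|x-q|^2}-e^{-4\alpha r^2}\ .
\]
On $D$ we have $P\varphi=e^{-\alpha|x-q|^2}\big(4\alpha^2P^{ij}(x-q)_i(x-q)_j+O(\alpha)\big)$, which is positive once $\alpha$ is large. For small $\epsilon>0$, the function $E-\epsilon\varphi$ is nonnegative on $\partial D$ and negative at $p\in D$. It therefore attains its minimum over $D$ at an interior point $x$.

Take the support functions $\beta_T^\pm$ at this point. By \eqref{eq3.4}, $\beta^+_T-\beta^-_T-\epsilon\varphi$ has a local minimum at $x$. By \eqref{eq3.5}, the mixed term in $P$ vanishes at $x$ on each of $\beta_T^+$ and $\beta_T^-$. Hence for every $T$,
\[
\Delta_f(\beta^+_T-\beta^-_T)(x)=P(\beta^+_T-\beta^-_T)(x)\ge\epsilon\,P\varphi(x)>0\ .
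\]
Letting $T\to\infty$ contradicts \eqref{eq3.5}. Thus $E=0$ on $\{|x|<r\}$.
\end{proof}

\subsection{The warped product structure}
We write $b$ for the common value of $b^\pm$ where they agree.

\begin{proposition}\label{prop3.4}
The set $Z$ is open and $b$ is smooth on it. The integral curves of $V:=-\nabla b$ are the axes. With $k:=df(V)/m$, we have
\begin{equation}\label{eq3.6}
\hess b=-k\,(g+db\otimes db)\ ,\qquad\ric_f^1(V,V)=0\ .
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be near $p\in Z$. By Proposition \ref{prop3.3} and \eqref{eq3.4}, $b$ lies between two smooth functions which touch at $x$. So $b$ is differentiable at $x$, and $v^+(x)=v^-(x)=-\nabla b(x)$. The two rays at $x$ thus form a single geodesic $\sigma$. For $t\ge0$,
\[
b(x)+t\le b^-(\sigma(t))\le b^+(\sigma(t))=b(x)+t\ ,
\]
and dually for $t\le0$. After a shift of parameter, $\sigma$ is an axis. Hence $Z$ is open. By Lemma \ref{lem3.2}, $V$ is continuous at $p$ and is the tangent of any axis through $p$. As $p\in Z$ was arbitrary, $b$ is $C^1$ on $Z$.

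Axes are lines, so \eqref{eq2.2} and its dual apply. They show that $\ric_f^1(V,V)=0$, and that at each $x\in Z$ both $\hess\beta^+_T$ and $\hess\beta^-_T$ converge to the value of the continuous tensor $H:=-k(g+db\otimes db)$.

We now argue as in \cite{EH}. In a chart, put $H'_{ij}:=H_{ij}+\Gamma^l_{ij}\partial_lb$. On a straight coordinate segment with direction $\xi$, subtract from $b$ a function whose second derivative is $H'_{ij}\xi^i\xi^j$. At each point, the remainder has upper and lower support functions with second derivatives arbitrarily close to zero. It is therefore both concave and convex, and so is affine. Thus $\partial_\xi^2b=H'_{ij}\xi^i\xi^j$ for every $\xi$. By polarization, the distributional derivatives $\partial_i\partial_jb=H'_{ij}$ are continuous. So $b$ is $C^2$ and $\hess b=H$. Since $H$ is a smooth function of $x$ and $db$, this equation shows inductively that $b$ is smooth.
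\end{proof}

Let $\Omega$ be the component of $Z$ containing $\gamma$, and let $\Sigma:=\Omega\cap b^{-1}(0)$, with induced Riemannian metric $h$. The field $V$ is complete on $\Omega$, and $db(V)=1$. Its flow therefore identifies $\Omega$ with $\R\times\Sigma$ so that $b=t$ and $V=\partial_t$. In particular, $\Sigma$ is connected.

The following computation is that of \cite[Section 3.2]{WW}; see also \cite{Wylie}. The quadratic form $\ric_f^1$ is nonnegative on the open cone of timelike vectors and vanishes at $V$. Thus $V$ is a critical point, that is, $\ric_f^1(V,\cdot)=0$. For vector fields $X,Y$ tangent to the level sets of $b$, equation \eqref{eq3.6} gives $\nabla_XV=kX$, and hence $R(Y,X)V=(Yk)X-(Xk)Y$. Therefore
\[
0=\ric_f^1(X,V)=-(m-1)Xk+\big(m\,Xk-k\,Xf\big)+k\,Xf=Xk\ ,
\]
where the three summands come from the three terms of \eqref{eq1.1}. So $k$ depends on $t$ alone.

Put $a(t):=\exp\int_0^tk$. By \eqref{eq3.6}, the metrics $h_t$ of the level sets obey $\partial_th_t=2kh_t$. Also $\partial_tf=mk$. Integrating, we find that on $\Omega$
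\begin{equation}\label{eq3.7}
g=-dt^2+a(t)^2h\ ,\qquad f=m\log a(t)+G(y)\ ,
\end{equation}
where $G:=f|_\Sigma$. This is the form asserted in Theorem \ref{thm1.3}(ii), with $F=m\log a$. If $N<1$, then \eqref{eq1.4} and $\ric^1_f(V,V)=0$ force $df(V)=0$. In that case $a\equiv1$, which is the form asserted in (i).

\section{The global splitting}

\noindent It remains to show that $\Omega=M$ and that $h$ is complete. For $N=1$ the first point needs care, because a warped product with complete fiber and complete $t$-lines can be a proper open subset of a complete spacetime. The flat slicing of de Sitter space is an example. We exclude such behavior by using the curvature condition once more.

Along a timelike geodesic $c(\tau)$ in $\Omega$, equation \eqref{eq3.6} gives $d^2t/d\tau^2=-k\big((dt/d\tau)^2-1\big)$. So there is a constant $C\ge0$ such that
\begin{equation}\label{eq4.1}
\frac{dt}{d\tau}=-g(c',V)=\sqrt{1+C^2/a^2}\ ,\qquad h(c',c')=C^2/a^4\ .
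\end{equation}
Here $h$ is applied to the $\Sigma$-component of $c'$.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Suppose that $\Omega\ne M$. By (C) and connectedness, any two points of $M$ are joined by a finite chain of future- or past-directed timelike geodesic segments. So there is a timelike geodesic $c:[0,\tau_*]\to M$ with $c([0,\tau_*))\subset\Omega$ and $c(\tau_*)\notin\Omega$. By time duality we may take $c$ to be future-directed. Along $c$, the coordinate $t$ increases from some $t_1$ to some $t_*\le\infty$.

\emph{Case 1: $t_*<\infty$.} By \eqref{eq4.1}, $g(c',V)$ is bounded. The unit vectors $V(c(\tau))$ therefore stay in a compact subset of $TM$. Along some sequence $\tau_j\to\tau_*$, they converge to a unit timelike vector $w$ at $c(\tau_*)$. The complete geodesic $\sigma(t):=\exp\big((t-t_*)w\big)$ is then the pointwise limit of the axes through the points $c(\tau_j)$. Lower semicontinuity gives $u(\sigma(t))\le t$ for all $t$. By \eqref{eq3.2},
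\[
b^+(\sigma(t))\le u(\sigma(t+1))-1\le t\ .
\]
Dually, $b^-(\sigma(t))\ge t$. So $\sigma$ is an axis and $c(\tau_*)\in Z$. But then $c$ lies in $Z$, and hence in $\Omega$, a contradiction.

\emph{Case 2: $t_*=\infty$.} As $\tau_*$ is finite, $dt/d\tau$ is unbounded. By \eqref{eq4.1},
\begin{equation}\label{eq4.2}
C>0\ ,\qquad \inf_{t\ge t_1}a(t)=0\ .
\end{equation}
This is already absurd if $N<1$, since then $a\equiv1$.

For $N=1$, we show that $\log a$ is convex. For $X$ tangent to $\Sigma$, the standard warped product formulas \cite[Chapter 7]{ONeill} applied to \eqref{eq3.7} give
\[
\begin{split}
\ric(X,X)&=\ric_h(X,X)+\big(aa''+(m-1)a'^2\big)h(X,X)\ ,\\
\hess f(X,X)&=\hess_hG(X,X)-m\,a'^2\,h(X,X)\ .
\end{split}
\]
Since also $\ric_f^1(\partial_t,\cdot)=0$, we obtain
\[
\ric_f^1=Q+\kappa(t)\,h\ ,\qquad\kappa:=aa''-a'^2=a^2(\log a)''\ ,
\]
where $Q:=\ric_h+\hess_hG+\frac1m\,dG\otimes dG$ is a tensor on $\Sigma$.

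Fix any $t_0\in\R$. Every vector tangent to $\Sigma$ is the $\Sigma$-component of a timelike vector at time $t_0$. So $\tcd(0,1)$ gives $Q\ge-\kappa(t_0)h$. On the other hand, $\ric_f^1(c',c')$ is bounded above on the compact interval $[0,\tau_*]$, say by $K$. With \eqref{eq4.1}, these two facts give $K\ge(\kappa(t)-\kappa(t_0))\,C^2/a(t)^4$, that is,
\begin{equation}\label{eq4.3}
\kappa(t_0)\ge\kappa(t)-KC^{-2}a(t)^4\qquad\text{for all }t\ge t_1\ .
\end{equation}
As in Omori's maximum principle \cite{Omori}, let $t_\epsilon$ minimize $a(t)+\epsilon t$ on $[t_1,\infty)$. By \eqref{eq4.2}, $a(t_\epsilon)\to0$ as $\epsilon\searrow0$. So for small $\epsilon$ the minimum is interior. There $a'=-\epsilon$ and $a''\ge0$, whence $\kappa(t_\epsilon)\ge-\epsilon^2$. Putting $t=t_\epsilon$ in \eqref{eq4.3} and letting $\epsilon\searrow0$ gives $\kappa(t_0)\ge0$.

Thus $\log a$ is convex on $\R$, and by \eqref{eq4.2} its slope is negative somewhere. So $a$ grows at least exponentially as $t\to-\infty$. Along $\gamma$, the function $e^{-2f/m}$ is a constant multiple of $a^{-2}$. This contradicts the $f$-completeness of $\gamma$.

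We conclude that $\Omega=M$. Finally, let $X$ be any unit vector of $(\Sigma,h)$. The timelike geodesic with initial velocity $\sqrt2\,\partial_t+X$ at $t=0$ has $C=1$, and it reaches $t=1$ because it is complete. Its projection to $\Sigma$ is a reparametrization of the $h$-geodesic tangent to $X$ \cite[Chapter 7]{ONeill}. By \eqref{eq4.1}, this projection has by then covered the length $\int_0^1a^{-1}(1+a^2)^{-1/2}\,dt>0$, which does not depend on $X$. Every $h$-geodesic can therefore be prolonged by a fixed length, and $h$ is complete.
\end{proof}

\begin{remark}\label{rem4.1}
It suffices that $f$ be $C^2$. The proof of Proposition \ref{prop3.4} then gives $b\in C^3$, which is enough to show that $k=k(t)$. By \eqref{eq3.6}, the $C^2$ field $Y:=aV$ satisfies $\nabla Y=\lambda\id$ with $\lambda=a'$. The Ricci identity then gives $m\,d\lambda=-\ric(Y,\cdot)$. These two equations have smooth coefficients and show inductively that $Y$ is smooth. Hence so are $V$, $b$, $a$ and $h$, and the rest of the proof is unchanged.
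\end{remark}

\end{document}
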